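\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\prob}{\mathsf P}
\newcommand{\ev}[1]{\mathsf E\left[#1\right]}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title{Sharp Integrability and Optimal Approximation Rates for the Stationary Diffusion Equation with L\'evy Coefficients}
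\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the stationary diffusion equation whose coefficient is the exponential, or a more general transformation, of a L\'evy noise on $\R^d$ smoothed by the Mat\'ern kernel with Fourier transform $(|\xi|^2+m^2)^{-\alpha}$. Every $\alpha>d/2$ is admitted, and the small jumps are unrestricted. We determine the largest order of integrability of the solution that an exponential moment of the large jumps guarantees. For exponential coefficients and all smaller orders $n\ge1$, we construct an $N$-term expansion of the field for which the solutions converge in $L^n(\Omega;H^1)$ at the rate $N^{-(2\alpha/d-1/2)}$. No stable approximation from an $N$-dimensional space does better. The exponent known previously was $2\alpha/d-2-\varepsilon$, for $\alpha>d$. We also find the exact worst-case rate of the truncated Mercer expansion, which in the presence of jumps is algebraically slower for $n>2$. The main tool is a deterministic majorant for the energy densities of the solutions belonging to all H\"older continuous coefficients.
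\end{abstract}

\section{Introduction}

The standard model problem of uncertainty quantification is the boundary value problem
\begin{equation}\label{eq:bvp}
 -\nabla\cdot(a\nabla u)=f\ \text{ in }D\subset\R^d,\qquad
 u=g_D\ \text{ on }\partial_D,\qquad
 \mathbf n\cdot a\nabla u=g_N\ \text{ on }\partial_N,
\end{equation}
with a random conductivity $a$. Two questions precede any computation with it: which moments of $u$ are finite, and how large is the error caused by describing $a$ with only $N$ random variables? For lognormal coefficients, moment bounds, expansions and truncation errors have been studied in \cite{Charrier,GrahamEtAl,BCM}, among many other works. For expansions with independent parameters, Guth and Kaarnioja \cite{GK22,GK25} bound the truncation error of the mean and show on model problems that their rate is attained.

Our work is most closely related to that of Ernst, Gottschalk, Kalmes, Kowalewitz and Reese \cite{EGKKR}; see also the thesis \cite{Reese} and the computations in \cite{EGKK}. These authors take $a=T(Z_k)$, where $Z_k=k*Z$ is a L\'evy noise $Z$ smoothed by a Mat\'ern kernel $k=k_{\alpha,m}$, and $T$, $1/T$ and $|T'|$ grow at most like $\e^{\rho|z|}$. They assume that the L\'evy measure $\nu$ has an exponential moment of order $\beta$ at infinity and that $\int|s|\,\nu(\mathrm ds)<\infty$. With $\kappa=k(0)$, they prove $u\in L^n(\Omega;H^1(D))$ for $n<\beta/(2\kappa\rho)$ \cite[Theorem~4.7]{EGKKR}. For the solutions $u_N$ obtained from $N$ terms of a Mercer expansion of $k$, they prove \cite[Theorem~5.15]{EGKKR}
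\begin{equation}\label{eq:old}
 \|u-u_N\|_{L^n(\Omega;H^1(D))}\le CN^{-\upsilon}
 \qquad\text{if }\ \alpha>d,\quad \upsilon<\frac{2\alpha}d-2,\quad n<\frac{\beta}{4\kappa\rho}.
\end{equation}
Jumps of infinite variation are left open there. We know of no later improvement of these results. A basic difficulty is that, unlike in the Gaussian case, the retained and the discarded parts of an expansion are dependent.

Our contribution has three parts, which we describe for $T(z)=\e^{\rho z}$. All of them hold for every $\alpha>d/2$, which is exactly the range in which $k$ is bounded, and without any condition on the small jumps. Put
\begin{equation}\label{eq:gamma}
 \gamma:=\frac{2\alpha}d-\frac12,\qquad
 \gamma_p:=\frac{2\alpha}d-1+\frac1p\quad(p\ge2),\qquad\text{so that }\gamma_2=\gamma .
\end{equation}
First, $u\in L^n(\Omega;H^1(D))$ for all $n\le\beta/(\kappa\rho)$, and this threshold cannot be raised (Theorem~\ref{thm:moments}).

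Second, we construct a sparse trigonometric expansion of $Z_k$ with $N$ terms such that
\begin{equation}\label{eq:new}
 \|u-u_N\|_{L^n(\Omega;H^1(D))}\le CN^{-\gamma}\qquad\text{for all }1\le n<\frac\beta{\kappa\rho}
\end{equation}
and all large $N$ (Theorem~\ref{thm:sparse}). This gains $3/2$ in the exponent over \eqref{eq:old}, with no loss of an $\varepsilon$ or of a logarithm. For the Mercer expansion of \cite{EGKKR} we obtain the rate $(N/\log^dN)^{-\gamma_p}$ with $p=\max\{n,2\}$ (Theorem~\ref{thm:mercer}). For the general transformations of \cite{EGKKR}, the rate in \eqref{eq:new} holds at least for $n<\beta/(3\kappa\rho)$, which contains the range in \eqref{eq:old}.

Third, these rates are exact (Theorem~\ref{thm:lower}). No approximation of $Z_k$ from an $N$-dimensional space, whatever its dependence on the noise, beats $N^{-\gamma}$ as long as it remains bounded in probability. A fixed set of $d+1$ smooth source terms already shows this. The Mercer rate, including its logarithm, is attained in the worst case over data of finite energy. Thus, in the presence of jumps, the Mercer truncation has a suboptimal exponent for every $n>2$.

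The usual perturbation argument bounds $u-u_N$ by the supremum over $D$ of the error in the field. We show that the supremum can be taken outside the expectation. This rests on a deterministic result (Theorem~\ref{thm:majorant}): for fixed data, one integrable function dominates the energy densities $a|\nabla u|^2$ of all H\"older continuous coefficients, up to an explicit factor. It holds on any Lipschitz domain, with any mixed boundary conditions. Its proof combines the freezing of coefficients from Schauder theory \cite{GM,Wang} with the iterated Caccioppoli inequality of Bebendorf and Hackbusch \cite{BH} and Babu\v ska and Lipton \cite{BL}. The sparse expansion is obtained by Maurey's sampling method \cite{Pisier}. That a free choice of frequencies improves on partial Fourier sums in $L^p$, $p>2$, is well known in approximation theory \cite{Makovoz,DT}.

Section~\ref{sec:noise} provides moment estimates for smoothed L\'evy noise, and Section~\ref{sec:moments} applies them to the integrability of $u$. Upper bounds for the approximation error are proved in Section~\ref{sec:approx} and lower bounds in Section~\ref{sec:lower}. Section~\ref{sec:outlook} lists what remains open. Two technical lemmas are proved in Appendices~\ref{app:harmonic} and~\ref{app:mercer}.

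\section{Smoothed L\'evy Noise Fields}\label{sec:noise}

In this section we fix the stochastic model and prove the two moment estimates on which the later sections rely. Throughout, $D\subset\R^d$ is a bounded, connected Lipschitz domain. For functions on $\bar D$ we write $\|\cdot\|_\infty$ for the supremum norm, $[\cdot]_\eta$ for the H\"older seminorm, and $\|\cdot\|_{C^\eta}$ for their sum. Lebesgue norms are denoted by $\|\cdot\|_p$, and $B_t(x)$ is an open ball, with $B_t=B_t(0)$. The positive constants $c,C$ may change from line to line.

\subsection{Noise Fields and Kernels}

Let $Z$ be a L\'evy noise field on $\R^d$ with characteristic triplet $(b,\sigma^2,\nu)$, where $\nu$ is a measure on $\R\setminus\{0\}$ with $\int\min\{1,s^2\}\,\nu(\mathrm ds)<\infty$. Let $k=k_{\alpha,m}$ be the Mat\'ern kernel,
\[
 k(x)=(2\pi)^{-d}\int_{\R^d}\e^{i\xi\cdot x}\,\hat k(\xi)\dd\xi,\qquad \hat k(\xi)=(|\xi|^2+m^2)^{-\alpha},\quad m>0 .
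\]
The following assumption is in force in the whole paper.

\begin{assumption}\label{ass:noise}
We have $\alpha>d/2$, and $\int_{\{|s|>1\}}\e^{\beta|s|}\,\nu(\mathrm ds)<\infty$ for some $\beta>0$.
\end{assumption}

We realize $Z$ in its L\'evy--It\^o form. Let $G$ be a Gaussian white noise, and let $J$ be an independent Poisson random measure on $\R^d\times(\R\setminus\{0\})$ with intensity $\mu=\mathrm dy\otimes\nu$. Then
\[
 Z(\varphi)=c_1\int\varphi\dd y+\sigma G(\varphi)+\int s\varphi(y)\,(J-\mu)(\mathrm dy,\mathrm ds),
 \qquad\varphi\in L^1(\R^d)\cap L^2(\R^d),
\]
where $c_1=b+\int_{\{|s|>1\}}s\,\nu(\mathrm ds)$. With $c_2=\sigma^2+\int s^2\,\nu(\mathrm ds)$ we have
\begin{equation}\label{eq:second}
 \ev{Z(\varphi)^2}=\Bigl(c_1\int\varphi\dd y\Bigr)^2+c_2\|\varphi\|_2^2 .
\end{equation}

\begin{definition}
Let $0<\eta<1$. An \emph{$\eta$-kernel} is a measurable function $r:\bar D\times\R^d\to\R$ whose sections $r_y:=r(\cdot,y)$ satisfy
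\[
 \tn r_\eta:=\sup_{y\in\R^d}\|r_y\|_{C^\eta}+\int_{\R^d}\|r_y\|_{C^\eta}\dd y<\infty .
\]
The associated smoothed field is $Z_r(x):=Z(r(x,\cdot))$, $x\in\bar D$.
\end{definition}

Put $\kappa:=k(0)=\max|k|$ and $\eta_*:=\min\{1,2\alpha-d\}$. The function $k$ is positive and radial. It is smooth away from the origin, and at infinity it decays with all its derivatives faster than $\e^{-m'|x|}$ for every $m'<m$. For $0<\eta<\eta_*$ it is $\eta$-H\"older continuous, because $|\xi|^\eta\hat k$ is integrable. Writing $k(x,y):=k(x-y)$, we therefore have
\begin{equation}\label{eq:decay}
 \|k_y\|_{C^\eta}\le C\e^{-m'|y|}\qquad(0<\eta<\eta_*,\ 0<m'<m),
\end{equation}
so $k$ is an $\eta$-kernel for every $\eta<\eta_*$.

\subsection{Exponential Moments}

Continuity and exponential integrability of infinitely divisible processes are classical subjects \cite{MR,deAcosta}. We need a bound which is uniform in the kernel, and give a direct proof.

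\begin{lemma}\label{lem:exp}
Let $0<\eta<\eta_1<1$, let $q(v)=\theta_1\|v\|_\infty+\theta_2[v]_\eta$ with $\theta_1,\theta_2\ge0$, and let $\tn r_{\eta_1}\le K$. Then $Z_r$ has a version with paths in $C^\eta(\bar D)$. If $q(r_y)\le\beta$ for all $y$, then $\ev{\e^{q(Z_r)}}\le C$, where $C$ depends on $r$ only through $K$.
\end{lemma}

\begin{proof}
Write $Z=Z^0+Z^1$, where $Z^1(\varphi)=\int_{\{|s|>1\}}s\varphi(y)\,J(\mathrm dy,\mathrm ds)$. The two parts are independent. The sum $Z^1_r=\sum_{|s_i|>1}s_ir_{y_i}$ over the points of $J$ converges absolutely in $C^{\eta_1}(\bar D)$ almost surely, since the sum of the norms has finite expectation. Campbell's formula and convexity give
\[
 \log\ev{\e^{q(Z^1_r)}}\le\int_{\{|s|>1\}}\bigl(\e^{|s|q(r_y)}-1\bigr)\dd\mu
 \le\frac1\beta\int_{\R^d} q(r_y)\dd y\int_{\{|s|>1\}}(\e^{\beta|s|}-1)\,\nu(\mathrm ds)\le C .
\]

If $\|\varphi\|_1\le K$ and $\sup|\varphi|\le K$, then for every $t>0$
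\[
 \log\ev{\e^{\pm tZ^0(\varphi)}}\le t|b|K+\frac{t^2K^2}2\Bigl(\sigma^2+\e^{tK}\int_{\{|s|\le1\}}s^2\,\nu(\mathrm ds)\Bigr).
\]
This applies to $\varphi=r(x,\cdot)$ and to $\varphi=(r(x,\cdot)-r(x',\cdot))/|x-x'|^{\eta_1}$. Hence
\[
 Y(x,x'):=|Z^0_r(x)|+\frac{|Z^0_r(x)-Z^0_r(x')|}{|x-x'|^{\eta_1}}
\]
satisfies $\ev{\e^{tY(x,x')}}\le C(t,K)$ for all $t$, and Kolmogorov's criterion provides a continuous version of $Z^0_r$. Choose $p$ with $\eta_1-2d/p\ge\eta$, and let $\pi$ be the uniform distribution on $D\times D$. The embedding $W^{\eta_1-d/p,p}(D)\subset C^\eta(\bar D)$ \cite[Theorem~8.2]{DPV} gives $\|Z^0_r\|_{C^\eta}\le C\|Y\|_{L^p(\pi)}$. As $\tau\mapsto\exp(\tau^{1/p})$ is convex on $[p^p,\infty)$, Jensen's inequality yields
\[
 \exp\bigl(t\|Y\|_{L^p(\pi)}\bigr)\le\exp\bigl(\|p+tY\|_{L^p(\pi)}\bigr)\le\int\e^{p+tY}\dd\pi .
\]
Thus every exponential moment of $\|Z^0_r\|_{C^\eta}$ is bounded in terms of $K$. The claim follows by independence.
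\end{proof}

From now on we use these continuous versions. If $\mu(\Gamma)<\infty$, we can split
\begin{equation}\label{eq:split}
 Z_r=Z_r^\Gamma+\sum_{(y_i,s_i)\in\Gamma}s_ir_{y_i},
\end{equation}
where the sum runs over the finitely many points of $J$ in $\Gamma$. The field $Z_r^\Gamma$ is a function of $G$ and $J|_{\Gamma^c}$, so it is independent of these points.

The next estimate replaces H\"older's inequality, which would increase $p$ and thereby worsen the convergence rates. For $p\ge2$ put
\[
 |\varphi|_p:=\Bigl|c_1\int\varphi\dd y\Bigr|+\|\varphi\|_2+\|\varphi\|_p ,
\]
where the last term is omitted if $\nu=0$.

\begin{proposition}\label{prop:weighted}
In the setting of Lemma~\ref{lem:exp}, let $0<\beta'<\beta$, $p\ge2$, and $q(r_y)\le\beta'$ for all $y$. Then
\[
 \ev{\e^{q(Z_r)}\,|Z(\varphi)|^p}\le C\,|\varphi|_p^p\qquad\text{for all }\varphi\in L^1(\R^d)\cap L^\infty(\R^d),
\]
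where $C$ does not depend on $\varphi$ and depends on $r$ only through $K$ and $\beta'$.
\end{proposition}

\begin{proof}
Assume $|\varphi|_p=1$ and let $\Gamma=\{(y,s):|s\varphi(y)|>1\}$. Then $\mu(\Gamma)\le\int_\Gamma|s\varphi|\dd\mu\le c_2$. Write $Z(\varphi)=U+S$, where $S=\sum_{(y_i,s_i)\in\Gamma}s_i\varphi(y_i)$ and
\[
 U=c_1\int\varphi\dd y+\sigma G(\varphi)+\int_{\Gamma^c}s\varphi\dd(J-\mu)-\int_\Gamma s\varphi\dd\mu .
\]
Since $\e^t-1-t\le t^2$ for $|t|\le1$, we have $\ev{\e^{\pm U}}\le\e^{1+2c_2}$. H\"older's inequality and Lemma~\ref{lem:exp}, applied to $(\beta/\beta')q$, give $\ev{\e^{q(Z_r)}|U|^p}\le C$.

If $\nu=0$, then $S=0$. Otherwise $\|\varphi\|_p\le1$, and
\[
 \int_\Gamma\e^{\beta'|s|}\dd\mu\le\int_\Gamma|s\varphi|^p\e^{\beta'|s|}\dd\mu\le I:=\int|s|^p\e^{\beta'|s|}\,\nu(\mathrm ds)<\infty .
\]
On the event $J(\Gamma)=j$ we have $|S|^p\le j^{p-1}\sum_i|s_i\varphi(y_i)|^p$ and, by \eqref{eq:split}, $q(Z_r)\le q(Z_r^\Gamma)+\beta'\sum_i|s_i|$. Integrating over the $j$ points and summing over $j$, we obtain
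\[
 \ev{\e^{q(Z_r)}|S|^p}\le\e^{-\mu(\Gamma)}\,\ev{\e^{q(Z_r^\Gamma)}}\sum_{j\ge1}\frac{j^pI^j}{j!} .
\]
The factor in front of the series equals $\ev{\e^{q(Z_r)}\one_{\{J(\Gamma)=0\}}}$, which is bounded by Lemma~\ref{lem:exp}.
\end{proof}

\section{Existence of Moments of Solutions}\label{sec:moments}

We first record two energy estimates, and then determine the critical order of integrability.

\subsection{Pathwise Estimates}

Let $\partial D=\partial_D\cup\partial_N$ be a measurable partition in which $\partial_D$ has positive surface measure. Let $V$ be the space of all $v\in H^1(D)$ whose trace vanishes on $\partial_D$. By Poincar\'e's inequality, $\|\nabla v\|_2$ is an equivalent norm on $V$, and we use it to define the norm of $V'$. By \emph{data} we mean a pair $(F,g)\in V'\times H^1(D)$, with $\|(F,g)\|:=\|F\|_{V'}+\|g\|_{H^1(D)}$. For a positive $a\in C(\bar D)$, let $u_a\in g+V$ be the unique solution of
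\begin{equation}\label{eq:weak}
 \int_Da\nabla u_a\cdot\nabla v\dd x=F(v)\qquad\text{for all }v\in V .
\end{equation}
Problem \eqref{eq:bvp} corresponds to $F(v)=\int_Dfv\dd x+\langle g_N,v\rangle$ and an extension $g$ of $g_D$. We define $\phi\in V$ and $g_0\in g+V$ by
\begin{equation}\label{eq:phi}
 \int_D\nabla\phi\cdot\nabla v\dd x=F(v),\qquad\int_D\nabla g_0\cdot\nabla v\dd x=0\qquad(v\in V).
\end{equation}
Then $\|\nabla\phi\|_2+\|\nabla g_0\|_2\le\|(F,g)\|$. Finally, put $A(a):=\max\{\|a\|_\infty,\|1/a\|_\infty\}\ge1$.

\begin{lemma}\label{lem:energy}
For positive $a,\tilde a\in C(\bar D)$ we have
\begin{gather}
 \|\sqrt a\,\nabla u_a\|_2\le A(a)^{1/2}\|(F,g)\|,\qquad\|u_a\|_{H^1(D)}\le CA(a)\|(F,g)\|,\label{eq:energy}\\
 \|\sqrt{\tilde a}\,\nabla(u_a-u_{\tilde a})\|_2\le\Bigl\|\frac{a-\tilde a}{\sqrt{a\tilde a}}\,\sqrt a\,\nabla u_a\Bigr\|_2 .\label{eq:perturb}
\end{gather}
\end{lemma}

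\begin{proof}
Testing \eqref{eq:weak} with $u_a-g_0$ gives $\int a|\nabla u_a|^2=\int a\nabla u_a\cdot\nabla g_0+\int\nabla\phi\cdot\nabla u_a$. The first bound in \eqref{eq:energy} follows by the Cauchy--Schwarz inequality, and the second by Poincar\'e's inequality for $u_a-g$. Subtracting the equations for $a$ and $\tilde a$ gives
\begin{equation}\label{eq:difference}
 \int_D\tilde a\nabla(u_{\tilde a}-u_a)\cdot\nabla v\dd x=\int_D(a-\tilde a)\nabla u_a\cdot\nabla v\dd x\qquad(v\in V),
\end{equation}
and the choice $v=u_{\tilde a}-u_a$ yields \eqref{eq:perturb}.
\end{proof}

In particular, $a\mapsto u_a$ is continuous. For a continuous $T:\R\to(0,\infty)$, the solution $u:=u_{T\circ Z_k}$ is therefore an $H^1(D)$-valued random variable.

\subsection{The Critical Order of Integrability}

\begin{theorem}\label{thm:moments}
Let $n\ge1$.
\begin{enumerate}[a)]
\item Let $T$ be continuous and suppose that, for some $C_T\ge1$ and $\rho\ge0$,
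\begin{equation}\label{eq:T1}
 C_T^{-1}\e^{-\rho|z|}\le T(z)\le C_T\e^{\rho|z|}\qquad(z\in\R).
\end{equation}
If $n\kappa\rho\le\beta$, then $\|u\|_{L^n(\Omega;H^1(D))}\le C\|(F,g)\|$.
\item Let $T(z)=\e^{\rho z}$ with $\rho>0$, and let $F\ne0$. If $u\in L^n(\Omega;H^1(D))$, then $\int_{\{s<-1\}}\e^{\theta|s|}\,\nu(\mathrm ds)<\infty$ for every $\theta<n\kappa\rho$.
\end{enumerate}
\end{theorem}

\begin{proof}
a) By \eqref{eq:energy}, $\|u\|_{H^1(D)}\le C\e^{\rho\|Z_k\|_\infty}\|(F,g)\|$. Apply Lemma~\ref{lem:exp} with $q=n\rho\|\cdot\|_\infty$.

b) Let $\delta>0$. A partition of unity provides $v\in V$ with $F(v)\ne0$ which vanishes outside a ball $U$ of radius $\delta$. By \eqref{eq:weak},
\[
 \|\nabla u\|_2\ge c\exp\Bigl(-\rho\sup_{U\cap D}Z_k\Bigr).
\]
Use \eqref{eq:split} with $\Gamma=U\times(-\infty,-1)$, and put $\kappa_\delta=\min_{|x|\le2\delta}k(x)$. If $J$ has exactly one point $(y,s)$ in $\Gamma$, then $Z_k\le\|Z_k^\Gamma\|_\infty-\kappa_\delta|s|$ on $U\cap D$. Hence
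\[
 \ev{\|\nabla u\|_2^n}\ge c\,\ev{\e^{-n\rho\|Z_k^\Gamma\|_\infty}}\e^{-\mu(\Gamma)}\,|U|\int_{\{s<-1\}}\e^{n\rho\kappa_\delta|s|}\,\nu(\mathrm ds).
\]
So the last integral is finite. Since $\kappa_\delta\to\kappa$ as $\delta\to0$, the claim follows.
\end{proof}

\begin{remark}
Take $\nu(\mathrm ds)=s^{-2}\e^{-\beta|s|}\dd s$, which has jumps of infinite variation, and $T(z)=\e^{\rho z}$. For every $F\ne0$, the solution then belongs to $L^n(\Omega;H^1(D))$ if and only if $n\le\beta/(\kappa\rho)$.
\end{remark}

\section{Approximability of Solutions}\label{sec:approx}

In this section we bound the error in the solution by pointwise moments of the error in the field. We then apply this bound to two series expansions.

\subsection{A Majorant for the Energy Density}

By \eqref{eq:perturb}, the error in the coefficient is integrated against the energy density $a|\nabla u_a|^2$. This density need only be integrable, and it depends on the noise. We must exclude that it concentrates where the error is large, for instance at the jumps.

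For a cube $Q$, let $\lambda Q$ be the concentric cube dilated by the factor $\lambda$, and let $\|\cdot\|_Q$ be the norm of $L^2(D\cap Q)$. Put
\[
 V_Q:=\{v\in V:v=0\text{ a.e.\ in }D\setminus3Q\}.
\]
We call $v\in V$ \emph{$Q$-harmonic} if $\nabla v$ is orthogonal to $\nabla V_Q$ in $L^2(D;\R^d)$. The following lemma serves as a substitute for a gradient estimate up to the boundary. It is proved in Appendix~\ref{app:harmonic}.

\begin{lemma}\label{lem:harmonic}
There are $t_*\in(0,1]$ and $C$, depending only on $D$, with the following property. For every cube $Q$ of side at most $t_*$ there is a function $H_Q\ge0$, vanishing outside $D\cap Q$, such that $\|H_Q\|_2\le C$ and
\[
 |\nabla v|\le H_Q\,\|\nabla v\|_{3Q}\quad\text{a.e.\ in }D\cap Q,\qquad\text{for every $Q$-harmonic }v .
\]
\end{lemma}

\begin{theorem}\label{thm:majorant}
Let $0<\eta<1$ and $\vartheta>d/\eta$. For all data with $\|(F,g)\|\le1$ there is a probability density $\varpi$ on $D$ such that every positive $a\in C^\eta(\bar D)$ satisfies
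\[
 a\,|\nabla u_a|^2\le C\,A(a)\,\bigl(1+[\log a]_\eta\bigr)^\vartheta\,\varpi\qquad\text{a.e.\ in }D .
\]
The constant $C$ depends neither on $a$ nor on the data.
\end{theorem}

\begin{proof}
Let $L\ge1$ and $[\log a]_\eta\le L$. Write $u=u_a$ and $A=A(a)$. With $\phi$ and $g_0$ from \eqref{eq:phi}, put
\[
 \psi:=\nabla u-\nabla g_0-\frac{\nabla\phi}a,\qquad
 w:=\sqrt{\frac aA}\Bigl(|\nabla u|+|\nabla g_0|+\frac{|\nabla\phi|}a\Bigr).
\]
By \eqref{eq:energy} we have $\|w\|_2\le2$. Moreover,
\begin{equation}\label{eq:wpsi}
 \sqrt{a/A}\,|\psi|\le w\le\sqrt{a/A}\,|\psi|+2|\nabla g_0|+2|\nabla\phi| .
\end{equation}

\emph{Step 1: freezing the coefficient.} Let $\varepsilon\in(0,\frac12]$, to be fixed in Step~3, and set
\[
 t_0:=\min\bigl\{t_*,\ (\varepsilon/L)^{1/\eta}/(2\sqrt d)\bigr\}.
\]
Let $\mathcal Q_j$, $j\ge0$, consist of the half-open cubes of the grid $2^{-j}t_0\Z^d$ that meet $D$. For $Q\in\mathcal Q_j$, let $a_Q$ be the value of $a$ at some point of $D\cap Q$. On $D\cap3Q$ we have $|\log(a/a_Q)|\le\varepsilon2^{-j\eta}$, and thus
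\begin{equation}\label{eq:osc}
 |a/a_Q-1|\le2\varepsilon2^{-j\eta},\qquad\tfrac12\le a/a_Q\le2 .
\end{equation}
Let $P_Q$ be the orthogonal projection of $L^2(D;\R^d)$ onto the closed subspace $\nabla V_Q$. It satisfies $\|P_Q\Phi\|_2\le\|\Phi\|_{3Q}$. Since $u-g_0-\phi/a_Q\in V$, the field
\[
 \psi_Q:=(1-P_Q)\nabla(u-g_0-\phi/a_Q)
\]
is the gradient of a $Q$-harmonic function. Equations \eqref{eq:weak} and \eqref{eq:phi} imply $P_Q\nabla g_0=0$ and $P_Q\nabla\phi=P_Q(a\nabla u)$. Therefore
\[
 \psi-\psi_Q=P_Q\Bigl[\Bigl(1-\frac a{a_Q}\Bigr)\nabla u\Bigr]+\Bigl(\frac a{a_Q}-1\Bigr)\frac{\nabla\phi}a ,
\]
and \eqref{eq:osc} gives
\begin{equation}\label{eq:freeze}
 \sqrt{a_Q/A}\;\|\psi-\psi_Q\|_{3Q}\le C\varepsilon2^{-j\eta}\|w\|_{3Q}\qquad(Q\in\mathcal Q_j).
\end{equation}
The cubes $3Q$, $Q\in\mathcal Q_j$, have bounded overlap. So $\Psi_j:=\sum_{Q\in\mathcal Q_j}\one_Q\psi_Q$ converges to $\psi$ in $L^2$ at a geometric rate, and hence almost everywhere.

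\emph{Step 2: telescoping.} For $Q\in\mathcal Q_0$, \eqref{eq:wpsi} and \eqref{eq:freeze} give $\sqrt{a_Q/A}\,\|\psi_Q\|_{3Q}\le C$. By Lemma~\ref{lem:harmonic}, $\sqrt{a/A}\,|\psi_Q|\le CH_Q$ on $D\cap Q$.

Now let $j\ge1$, and let $\hat Q\in\mathcal Q_{j-1}$ be the parent of $Q\in\mathcal Q_j$. Then $3Q\subset3\hat Q$, so $\psi_Q-\psi_{\hat Q}$ is the gradient of a $Q$-harmonic function. Lemma~\ref{lem:harmonic}, \eqref{eq:osc} and \eqref{eq:freeze} give
\[
 \sqrt{a/A}\,|\psi_Q-\psi_{\hat Q}|\le C\varepsilon2^{-j\eta}\|w\|_{3\hat Q}\,H_Q\qquad\text{a.e.\ in }D\cap Q .
\]
We insert these bounds into $\psi=\Psi_0+\sum_{j\ge1}(\Psi_j-\Psi_{j-1})$ and use \eqref{eq:wpsi}. The result is
\begin{equation}\label{eq:fixed}
 w\le w_0+C_1\varepsilon\,Sw\qquad\text{a.e.\ in }D,
\end{equation}
where $C_1$ is an absolute constant and
\[
 w_0:=2|\nabla g_0|+2|\nabla\phi|+C_1\sum_{Q\in\mathcal Q_0}H_Q,\qquad
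 Sv:=\sum_{j\ge1}2^{-j\eta}\sum_{Q\in\mathcal Q_j}\|v\|_{3\hat Q}\,H_Q .
\]
For given $L$, neither $w_0$ nor $S$ depends on $a$.

\emph{Step 3: iteration.} On nonnegative functions, $S$ is monotone, subadditive and positively homogeneous. The functions $H_Q$ of one generation have disjoint supports, and the cubes $3\hat Q$ have bounded overlap. Hence $\|Sv\|_2\le C_2\|v\|_2$, where $C_2$ depends only on $D$ and $\eta$. Fix $\varepsilon$ so that $C_1C_2\varepsilon\le\frac12$. Iterating \eqref{eq:fixed}, and noting that $(C_1\varepsilon S)^iw\to0$ in $L^2$, we obtain
\[
 w\le W_L:=\sum_{i\ge0}(C_1\varepsilon S)^iw_0,\qquad
 \|W_L\|_2^2\le4\|w_0\|_2^2\le C\,\#\mathcal Q_0\le CL^{d/\eta}.
\]
Since $\vartheta>d/\eta$, the function $1+\sum_{i\ge0}2^{-i\vartheta}W_{2^i}^2$ has integral at most $C$ over $D$. Let $\varpi$ be its normalization. Given $a$, let $L$ be the smallest power of two with $L\ge1+[\log a]_\eta$. Then $a|\nabla u|^2\le AW_L^2\le CAL^\vartheta\varpi$.
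\end{proof}

\subsection{Dependence on the Smoothing Kernel}

For the rest of this section we impose the following condition on $T$.

\begin{assumption}\label{ass:T}
The function $T$ satisfies \eqref{eq:T1} and, for some $\rho'\ge0$,
\begin{equation}\label{eq:T2}
 |T(z)-T(z')|\le C_T\,|z-z'|\,\e^{\rho'|z|+C_T|z-z'|}\sqrt{T(z)T(z')}\qquad(z,z'\in\R).
\end{equation}
\end{assumption}

\begin{remark}\label{rem:T}
Note that $|t-t'|/\sqrt{tt'}=2\sinh(\frac12|\log t-\log t'|)$ for $t,t'>0$.
\begin{enumerate}[(i)]
\item If $\log T$ is Lipschitz continuous, then \eqref{eq:T2} holds with $\rho'=0$ and a suitable $C_T$. This covers $T(z)=\e^{\rho z}$ and smoothed step functions between two positive values.
\item In \cite[Assumption~5.2]{EGKKR}, the functions $T$, $1/T$ and $|T'|$ are bounded by a multiple of $\e^{\rho|z|^h}$ with $0<h\le1$. By the mean value theorem, Assumption~\ref{ass:T} then holds with $\rho'=2\rho$. If $h<1$, it holds with arbitrarily small $\rho,\rho'>0$.
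\item Conversely, \eqref{eq:T2} implies that $\log T$ is locally Lipschitz with $|(\log T)'(z)|\le C_T\e^{\rho'|z|}$ a.e.
\end{enumerate}
\end{remark}

We call a sequence of kernels $(k_N)$ \emph{consistent} if the remainders $r_N:=k-k_N$ satisfy $\tn{r_N}_{\eta_0}\to0$ for some $\eta_0\in(0,\eta_*)$. We write $R_N:=Z_{r_N}$, and $u_N$ for the solution with coefficient $a_N:=T\circ Z_{k_N}$.

\begin{theorem}\label{thm:transfer}
Let $(k_N)$ be consistent. Let $n\ge1$ and $\max\{n,2\}\le p<\infty$ satisfy
\begin{equation}\label{eq:range}
 n\kappa\Bigl(\rho+\rho'+\frac{d\rho'}{p\,\eta_*}\Bigr)<\beta .
\end{equation}
Then there are $C$ and $N_0$ such that, for all $N\ge N_0$ and all data,
\[
 \|u-u_N\|_{L^n(\Omega;H^1(D))}\le C\,\|(F,g)\|\,\sup_{x\in D}|r_N(x,\cdot)|_p .
\]
\end{theorem}

\begin{proof}
We may assume $\|(F,g)\|=1$. By \eqref{eq:range} we can choose $\eta<\eta_*$, $\vartheta>d/\eta$, $\varepsilon>0$ and $\lambda>1$ such that, with $\theta:=\rho+\rho'+\vartheta\rho'/p$, the seminorm
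\[
 q(v):=\lambda n\bigl(\theta\|v\|_\infty+\varepsilon[v]_\eta\bigr)
\]
satisfies $\sup_yq(k_y)<\beta$. Let $\varpi$ be the deterministic density from Theorem~\ref{thm:majorant}, and put $Y:=\int_D|R_N|^p\varpi\dd x$.

Let $a=T\circ Z_k$ and $A=A(a)$. By \eqref{eq:energy}, the measure $A^{-1}a|\nabla u|^2\dd x$ has mass at most one. H\"older's inequality for this measure and Theorem~\ref{thm:majorant} give
\[
 \|R_N\sqrt a\,\nabla u\|_2\le CA^{1/2}\bigl(1+[\log a]_\eta\bigr)^{\vartheta/p}\,Y^{1/p}.
\]
By \eqref{eq:T1} and Remark~\ref{rem:T}\,(iii),
\[
 A\le C_T\e^{\rho\|Z_k\|_\infty},\qquad
 \|1/a_N\|_\infty\le C_T\e^{\rho\|Z_k\|_\infty+\rho\|R_N\|_\infty},\qquad
 [\log a]_\eta\le C_T\e^{\rho'\|Z_k\|_\infty}[Z_k]_\eta .
\]
Combining these bounds with \eqref{eq:perturb} and \eqref{eq:T2}, we obtain
\[
 \|u-u_N\|_{H^1(D)}\le C\exp\bigl(\theta\|Z_k\|_\infty+\varepsilon[Z_k]_\eta+(C_T+\rho)\|R_N\|_\infty\bigr)\,Y^{1/p}.
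\]
Young's inequality turns this into $\|u-u_N\|_{H^1(D)}^n\le CMY^{n/p}$, where
\[
 M:=\e^{q(Z_k)}+\e^{\theta'\|R_N\|_\infty},\qquad\theta':=\frac{\lambda n(C_T+\rho)}{\lambda-1}.
\]
By consistency, $\tn{r_N}_{\eta_0}\le1$ and $\theta'\sup|r_N|\le\beta/2$ for all large $N$. Lemma~\ref{lem:exp} and Proposition~\ref{prop:weighted} then apply to both terms of $M$, uniformly in $N$. They give $\ev M\le C$ and
\[
 \ev{MY}=\int_D\ev{M\,|Z(r_N(x,\cdot))|^p}\varpi(x)\dd x\le C\sup_{x\in D}|r_N(x,\cdot)|_p^p .
\]
The claim follows from $\ev{MY^{n/p}}\le\ev M^{1-n/p}\,\ev{MY}^{n/p}$.
\end{proof}

\subsection{The Mercer Expansion}\label{sec:mercer}

Let $\Lambda$ be a closed cube. The integral operator with kernel $k(x-y)$ on $L^2(\Lambda)$ is compact and, since $\hat k>0$, strictly positive. Let $\lambda_1\ge\lambda_2\ge\dots>0$ be its eigenvalues and $(e_j)$ an orthonormal basis of eigenfunctions. By Mercer's theorem, $k(x-y)=\sum_j\lambda_je_j(x)e_j(y)$ uniformly on $\Lambda\times\Lambda$. The following bounds are proved in Appendix~\ref{app:mercer}.

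\begin{lemma}\label{lem:mercer}
Let $0<\eta<\min\{1,\alpha-d/2\}$. Suppose that $\Lambda$ has side $\ell\ge1$ and that $h:=\ell N^{-1/d}\le1$. Then $r(x,y):=\sum_{j>N}\lambda_je_j(x)e_j(y)$ satisfies, for all $x,x',y\in\Lambda$,
\begin{enumerate}[(i)]
\item $|r(x,y)|\le Ch^{2\alpha-d}$ and $\|r(x,\cdot)\|_{L^2(\Lambda)}\le Ch^{2\alpha-d/2}$;
\item $|r(x,y)-r(x',y)|\le Ch^{2\alpha-d-\eta}|x-x'|^\eta$;
\item $\bigl|\int_\Lambda r(x,z)\dd z\bigr|\le C\ell^{d/2}h^{3\alpha-d/2}$;
\item $r(x,y)\ge ch^{2\alpha-d}$ whenever $|x-y|\le ch$.
\end{enumerate}
The constants depend only on $d,\alpha,m$ and $\eta$.
\end{lemma}

Let $\Lambda_N\supset\bar D$ be concentric cubes with sides $\ell_N=\ell_1+c_\Lambda\log N$, where $\ell_1\ge1$ and $c_\Lambda>2\gamma/m$. Using the eigenpairs for $\Lambda_N$, define
\begin{equation}\label{eq:mercer}
 k_N(x,y):=\one_{\Lambda_N}(y)\sum_{j=1}^N\lambda_je_j(x)e_j(y).
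\end{equation}
For $\alpha>d$ this is the approximation of \cite[Theorem~5.15]{EGKKR}, with the free parameter $\tilde m$ of that theorem chosen small enough.

\begin{theorem}\label{thm:mercer}
Let $k_N$ be given by \eqref{eq:mercer}, and let $n$ and $p$ be as in Theorem~\ref{thm:transfer}. Then for all large $N$ and all data,
\[
 \|u-u_N\|_{L^n(\Omega;H^1(D))}\le C\,\|(F,g)\|\,\Bigl(\frac{\log^dN}N\Bigr)^{\gamma_p}.
\]
If $\nu=0$, then $\gamma_p$ can be replaced by $\gamma$.
\end{theorem}

\begin{proof}
Put $h=\ell_NN^{-1/d}$, so that $h^d$ is comparable to $\log^dN/N$. Choose $m'<m$ with $m'c_\Lambda>2\gamma$, and let $\eta$ be as in Lemma~\ref{lem:mercer}. For $y\notin\Lambda_N$ we have $r_N(x,y)=k(x-y)$, and \eqref{eq:decay} gives
\begin{equation}\label{eq:outside}
 \tn{r_N\one_{\{y\notin\Lambda_N\}}}_\eta\le CN^{-\gamma}\le Ch^{d\gamma}.
\end{equation}
By parts (i) and (ii) of Lemma~\ref{lem:mercer}, $\tn{r_N\one_{\{y\in\Lambda_N\}}}_\eta\le C\ell_N^dh^{2\alpha-d-\eta}\to0$. So the sequence is consistent. Interpolation between the two bounds in (i) gives $\|r_N(x,\cdot)\|_{L^p(\Lambda_N)}\le Ch^{2\alpha-d+d/p}=Ch^{d\gamma_p}$. The integral in (iii) is at most $Ch^{d\gamma}$, because $\ell_N^{d/2}h^\alpha\to0$. Hence $|r_N(x,\cdot)|_p\le Ch^{d\gamma_p}$, and $|r_N(x,\cdot)|_p\le Ch^{d\gamma}$ if $\nu=0$. Now apply Theorem~\ref{thm:transfer}.
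\end{proof}

\begin{remark}
If $\rho'=0$, one can take $p=\max\{n,2\}$ whenever $n\kappa\rho<\beta$. In general a large $p$ is admissible whenever $n\kappa(\rho+\rho')<\beta$, and the error is then $o(N^{-(2\alpha/d-1)})$. So the scheme of \cite{EGKKR} itself gains more than a full order over \eqref{eq:old}, for all transformations and all orders $n$ treated there.
\end{remark}

\subsection{A Sparse Trigonometric Expansion}

By Lemma~\ref{lem:mercer}\,(iv), the Mercer remainder has a peak on the diagonal, and this peak is the reason why $\gamma_p<\gamma$ for $p>2$. We remove it by keeping a reweighted sample of the high frequencies.

\begin{proposition}\label{prop:sparse}
There is a consistent sequence of kernels $k_N(x,y)=\sum_{j=1}^Nv_{N,j}(x)\varphi_{N,j}(y)$, where each $v_{N,j}$ is of the form $\cos(\xi\cdot x)$ or $\sin(\xi\cdot x)$ and $\varphi_{N,j}\in L^1(\R^d)\cap L^\infty(\R^d)$, such that
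\[
 \sup_{x\in D}\|r_N(x,\cdot)\|_p\le C_pN^{-\gamma}\qquad\text{for all }1\le p<\infty .
\]
The sequence depends only on $D$, $\alpha$ and $m$.
\end{proposition}

\begin{proof}
Choose an even $\chi\in C_c^\infty(B_1)$ with $\chi=1$ near $0$, and write $k=k'+k''$ with $k'=\chi k$. Then $k''$ is a Schwartz function. Fix a cube $\Lambda$ of side $\ell$ whose interior contains $\bar D+\bar B_1$. All frequencies $\xi$ below belong to $(2\pi/\ell)\Z^d$.

The $\ell$-periodization of $k'$ has the real Fourier coefficients $c_\xi=\ell^{-d}(\hat k(\xi)-\widehat{k''}(\xi))$, so $|c_\xi|\le C(1+|\xi|)^{-2\alpha}$. For $x\in\bar D$, the function $k'(x-\cdot)$ is supported in the interior of $\Lambda$. Therefore
\[
 k'(x-y)=\one_\Lambda(y)\sum_\xi c_\xi\cos(\xi\cdot(x-y))\qquad(x\in\bar D,\ y\in\R^d).
\]
Next, choose a smooth $\zeta$, supported in the interior of $\Lambda$, with $\zeta=1$ on $\bar D$. Expanding $x\mapsto\zeta(x)k''(x-y)$ on $\Lambda$ gives, for $x\in\bar D$,
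\[
 k''(x-y)=\sum_\xi b_\xi(y)\e^{i\xi\cdot x},\qquad|b_\xi(y)|\le C_j(1+|\xi|)^{-j}(1+|y|)^{-j}\quad\text{for all }j\in\N .
\]

Fix $\eta\in(0,\eta_*)$. For $M\in\N$ put
\[
 \tau(x):=\sum_{|\xi|>M^{1/d}}c_\xi\cos(\xi\cdot x),\qquad
 S:=\sum_{|\xi|>M^{1/d}}|\xi|^{\eta-2\alpha}\le CM^{1-(2\alpha-\eta)/d}.
\]
On an auxiliary probability space, draw $\xi_1,\dots,\xi_M$ independently from the distribution $w(\xi)=|\xi|^{\eta-2\alpha}/S$ on $\{|\xi|>M^{1/d}\}$, and set
\[
 \tilde\tau(x):=\frac1M\sum_{i=1}^M\frac{c_{\xi_i}}{w(\xi_i)}\cos(\xi_i\cdot x).
\]
We have $|c_\xi|/w(\xi)\le CS|\xi|^{-\eta}\le CM^{1-2\alpha/d}$. By the first of these inequalities, the $C^\eta(\R^d)$-norms of $\tau$ and $\tilde\tau$ are at most $CS$ for every outcome. By the second, $\tilde\tau(x)$ is an average of $M$ independent variables which are bounded by $CM^{1-2\alpha/d}$ and have mean $\tau(x)$. Hoeffding's inequality shows that $\exp(cM^{2\gamma}|\tau(x)-\tilde\tau(x)|^2)$ has expectation at most $2$ for a suitable $c$. We can therefore fix an outcome with
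\begin{equation}\label{eq:outcome}
 \frac1{|\Lambda|}\int_\Lambda\exp\bigl(cM^{2\gamma}|\tau-\tilde\tau|^2\bigr)\dd x\le2 .
\end{equation}
For this outcome, $\|\tau-\tilde\tau\|_{L^p(\Lambda)}\le C_pM^{-\gamma}$ for all finite $p$. Define
\[
 k_N(x,y):=\one_\Lambda(y)\Bigl(\sum_{|\xi|\le M^{1/d}}c_\xi\cos(\xi\cdot(x-y))+\tilde\tau(x-y)\Bigr)+\sum_{|\xi|\le M^{1/d}}b_\xi(y)\e^{i\xi\cdot x}.
\]
This kernel is real and involves at most $C_0M$ sines and cosines in $x$. We take $M=\lfloor N/C_0\rfloor$, and $k_N=0$ for the finitely many $N<C_0$. The remainder is
\[
 r_N(x,y)=\one_\Lambda(y)\,(\tau-\tilde\tau)(x-y)+\sum_{|\xi|>M^{1/d}}b_\xi(y)\e^{i\xi\cdot x}.
\]
The norm $\tn\cdot_\eta$ of the second term decays faster than any power of $M$, and that of the first is at most $CS\to0$. This proves consistency. The $L^p$-bounds follow from \eqref{eq:outcome} and the periodicity of $\tau-\tilde\tau$.
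\end{proof}

We can now state our main result. Note that $Z_{k_N}=\sum_{j=1}^NZ(\varphi_{N,j})\,v_{N,j}$ depends on the noise only through an $N$-dimensional infinitely divisible vector.

\begin{theorem}\label{thm:sparse}
Let Assumptions~\ref{ass:noise} and~\ref{ass:T} hold, and let $k_N$ be the kernels of Proposition~\ref{prop:sparse}. For every $n\ge1$ with $n\kappa(\rho+\rho')<\beta$ there are $C$ and $N_0$ such that, for all $N\ge N_0$ and all data,
\[
 \|u-u_N\|_{L^n(\Omega;H^1(D))}\le C\,\|(F,g)\|\,N^{-(\frac{2\alpha}d-\frac12)} .
\]
For $T(z)=\e^{\rho z}$ this covers all $1\le n<\beta/(\kappa\rho)$.
\end{theorem}

\begin{proof}
Choose $p\ge\max\{n,2\}$ so large that \eqref{eq:range} holds. Proposition~\ref{prop:sparse}, used with the exponents $1$, $2$ and $p$, gives $\sup_x|r_N(x,\cdot)|_p\le CN^{-\gamma}$. Apply Theorem~\ref{thm:transfer}. The last assertion follows from Remark~\ref{rem:T}\,(i).
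\end{proof}

\begin{remark}
The frequencies are drawn once, and the same choice serves all noises, transformations, data and orders $n$. By Markov's inequality, a random draw satisfies \eqref{eq:outcome} with $2/\delta$ in place of $2$ with probability at least $1-\delta$.
\end{remark}

\section{Optimality of the Convergence Rates}\label{sec:lower}

In this section we assume that the noise is not deterministic, that is, $c_2>0$, and we fix $\eta\in(0,\eta_*)$. We need two lemmas. The first shows that the error in the field is large with positive probability. The second shows that such an error is visible in the solutions.

\begin{lemma}\label{lem:PZ}
There is $K>0$ such that for every $A>0$ there is $c>0$ with the following property. Let $r$ be an $\eta_0$-kernel for some $\eta_0$, let $\Pi$ be an orthogonal projection in $L^2(D)$, and suppose that $\Phi(y):=\|\Pi r_y\|_2$ satisfies $0<\sup\Phi\le A\|\Phi\|_2$. Then
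\[
 \prob\bigl(\|\Pi Z_r\|_2\ge c\|\Phi\|_2,\ \|Z_k\|_{C^\eta}\le K\bigr)\ge c .
\]
\end{lemma}

\begin{proof}
Let $(v_i)$ be an orthonormal basis of the range of $\Pi$, and put $\varphi_i(y)=(r_y,v_i)$. Then $\sum_i\varphi_i^2=\Phi^2$. By \eqref{eq:second}, $Z$ is a bounded linear map from $L^1\cap L^2$ to $L^2(\Omega)$, so it commutes with integration in $x$. Hence $Y:=\|\Pi Z_r\|_2^2=\sum_iZ(\varphi_i)^2$, and
\[
 \ev Y=\sum_i\Bigl(c_1\int\varphi_i\dd y\Bigr)^2+c_2\|\Phi\|_2^2 .
\]
Put $c_4=\int s^4\,\nu(\mathrm ds)$. For the centered variables $\tilde Z_i=Z(\varphi_i)-c_1\int\varphi_i\dd y$, the cumulant expansion gives
\[
 \ev{\tilde Z_i^2\tilde Z_j^2}=c_2^2\bigl(\|\varphi_i\|_2^2\|\varphi_j\|_2^2+2(\varphi_i,\varphi_j)^2\bigr)+c_4\int\varphi_i^2\varphi_j^2\dd y .
\]
The sum over $i,j$ is at most $(3c_2^2+c_4A^2)\|\Phi\|_2^4$. It follows that $\ev{Y^2}\le C(1+A^2)\,\ev Y^2$.

Now apply Proposition~\ref{prop:weighted} to the kernel $k$, with $p=2$ and $q=\theta\|\cdot\|_{C^\eta}$ for a small $\theta>0$. Since $|\varphi|_2^2\le C\,\ev{Z(\varphi)^2}$ by \eqref{eq:second}, we get $\ev{\e^{\theta\|Z_k\|_{C^\eta}}Y}\le C\,\ev Y$. So there is $K$, independent of $r$, $\Pi$ and $A$, such that $Y':=Y\one_{\{\|Z_k\|_{C^\eta}\le K\}}$ has expectation at least $\frac12\ev Y$. The Paley--Zygmund inequality gives $\prob(Y'\ge\frac14\ev Y)\ge c/(1+A^2)$, which proves the claim.
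\end{proof}

The next proof uses two classical facts. Every function in $L^2(B_1)$ with mean zero is the divergence of a field in $H^1_0(B_1;\R^d)$, whose norm is at most a constant times that of the function \cite[Section~III.3]{Galdi}. If $z\in H^1(B_2)$ solves $\nabla\cdot(a\nabla z)=\nabla\cdot\Phi$ in $B_2$, then Schauder's estimate
\begin{equation}\label{eq:schauder}
 \|\nabla z\|_{L^\infty(B_1)}\le C\bigl(\|\nabla z\|_{L^2(B_2)}+\|\Phi\|_{C^\eta(B_2)}\bigr)
\end{equation}
holds with $C$ depending only on $d$, $\eta$ and a bound for $\|\log a\|_{C^\eta(B_2)}$ \cite[Chapter~5]{GM}.

\begin{lemma}\label{lem:inverse}
For every $K_1>0$ there are a ball $U\subset D$, functions $f_0,\dots,f_d\in C_c^\infty(D)$ and a constant $C$ with the following property. Let $u_a^i$ be the solution of \eqref{eq:bvp} with source $f_i$ and zero boundary data. If $\|\log a\|_{C^\eta}\le K_1$ and $\tilde a\in C(\bar D)$ is positive, then
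\[
 \|a-\tilde a\|_{L^2(U)}\le C\|\tilde a\|_\infty\sum_{i=0}^d\|\nabla(u^i_a-u^i_{\tilde a})\|_2 .
\]
\end{lemma}

\begin{proof}
We may assume $0\in D$. Choose $\hat v_0,\dots,\hat v_d\in C_c^\infty(B_2)$ such that, on $B_1$, $\hat v_0=|x|^2/2$ and $\hat v_i=x_i$ for $i\ge1$. For $t\in(0,1)$ with $B_{2t}\subset D$, put $U=B_t$, $v_i=t\hat v_i(\cdot/t)$ and $f_i=-\Delta v_i$. The function $z_i:=a(0)u_a^i-v_i\in V$ satisfies
\begin{equation}\label{eq:local}
 \int_Da\nabla z_i\cdot\nabla w\dd x=\int_D(a(0)-a)\nabla v_i\cdot\nabla w\dd x\qquad(w\in V).
\end{equation}
Testing with $z_i$ gives $\|\nabla z_i\|_2\le Ct^{\eta+d/2}$. We apply \eqref{eq:schauder} to $z_i(t\,\cdot)/t$. The corresponding right-hand side is $\Phi=(a(0)-a(t\,\cdot))\nabla\hat v_i$, whose $C^\eta(B_2)$-norm is at most $Ct^\eta$. Hence $\|\nabla z_i\|_{L^\infty(U)}\le Ct^\eta$, with $C$ independent of $t$ and $a$.

Every $\delta\in L^2(U)$ can be written as
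\[
 \delta=\sum_{i=0}^d\nabla v_i\cdot\nabla w_i,\qquad w_i\in H_0^1(U),\quad\|\nabla w_i\|_2\le C_d\|\delta\|_{L^2(U)} .
\]
By scaling it suffices to see this for $t=1$. Since $\int x\cdot\nabla w_0\dd x=-d\int w_0\dd x$, a suitable multiple $w_0$ of a fixed bump function makes the mean of $\delta-x\cdot\nabla w_0$ vanish. We then write this function as $\sum_{i\ge1}\partial_iw_i$.

Take $\delta=(a-\tilde a)|_U$. Inserting $\nabla v_i=a(0)\nabla u_a^i-\nabla z_i$ and using \eqref{eq:difference}, we find
\[
 \|\delta\|_{L^2(U)}^2=\sum_{i=0}^d\int_U\delta\,\nabla v_i\cdot\nabla w_i\dd x
 \le C\|\tilde a\|_\infty\|\delta\|_{L^2(U)}\sum_{i=0}^d\|\nabla(u_a^i-u^i_{\tilde a})\|_2+Ct^\eta\|\delta\|^2_{L^2(U)} .
\]
For small $t$ the last term is absorbed by the left-hand side.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $c_2>0$, and let $T\in C^1(\R)$ be positive with nowhere vanishing derivative. There are $f_0,\dots,f_d\in C_c^\infty(D)$ such that the following holds, where the superscript $i$ refers to the source $f_i$ and zero boundary data.
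\begin{enumerate}[a)]
\item Let $E_N\subset C(\bar D)$ be subspaces of dimension at most $N$. Let $X_N$ be any $E_N$-valued random variables such that $(\|X_N\|_\infty)_N$ is bounded in probability. Then the solutions $u_N^i$ with coefficient $T\circ X_N$ satisfy, for some $c>0$ and all $N$,
\[
 \max_{0\le i\le d}\ev{\|u^i-u_N^i\|_{H^1(D)}}\ge cN^{-\gamma}.
\]
\item For the Mercer approximation \eqref{eq:mercer} and large $N$, the same quantity is at least $c(\log^dN/N)^\gamma$.
\item If $\nu\ne0$ and $n>2$, then the Mercer approximation satisfies, for large $N$,
\[
 \sup_{\|F\|_{V'}\le1,\ g=0}\|u-u_N\|_{L^n(\Omega;H^1(D))}\ge c\Bigl(\frac{\log^dN}N\Bigr)^{\gamma_n}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Take $K$ from Lemma~\ref{lem:PZ}, and choose $K_1$ such that $\|Z_k\|_{C^\eta}\le K$ implies $\|\log T\circ Z_k\|_{C^\eta}\le K_1$. Take $U$ and the $f_i$ from Lemma~\ref{lem:inverse}. Suppose that, for numbers $\varepsilon_N>0$ and $c_0>0$,
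\begin{equation}\label{eq:event}
 \prob\bigl(\|Z_k-X_N\|_{L^2(U)}\ge\varepsilon_N,\ \|Z_k\|_{C^\eta}\le K\bigr)\ge c_0 .
\end{equation}
Choose $K'\ge K$ with $\prob(\|X_N\|_\infty>K')\le c_0/2$ for all $N$. Since $|T'|$ is bounded below on $[-K',K']$, Lemma~\ref{lem:inverse} shows that $\sum_i\|u^i-u_N^i\|_{H^1(D)}\ge c\varepsilon_N$ with probability at least $c_0/2$. For a) and b) it thus suffices to prove \eqref{eq:event} with the appropriate $\varepsilon_N$.

a) Fix an integer $l\ge\alpha$ and a nonzero $\chi\in C_c^\infty(B_1)$. For $h=c_UN^{-1/d}$ with a small constant $c_U\le1$, the ball $U$ contains $2N$ disjoint balls $B_h(x_j)$. Let $E$ be the span of the $2N$ functions $(\Delta^l\chi)((\cdot-x_j)/h)$. We claim that all $v\in E$ satisfy
\begin{equation}\label{eq:bumps}
 \|k*v\|_2\ge ch^{2\alpha}\|v\|_2,\qquad\sup|k*v|\le Ch^{2\alpha-d/2}\|v\|_2 .
\end{equation}
Because the supports are disjoint, $\|v\|_{H^s(\R^d)}\le C_sh^{-s}\|v\|_2$ for integers $s\ge0$, and by interpolation for all $s\ge0$. Together with $\|v\|_2^2\le C\|k*v\|_2\|v\|_{H^{2\alpha}(\R^d)}$, this gives the first inequality. For the second, write $v=h^{2l}\Delta^lw$ with $\|w\|_2\le C\|v\|_2$. Then
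\[
 \int\hat k\,|\hat v|\dd\xi\le h^{2\alpha}\int_{|\xi|\le1/h}|\hat w|\dd\xi+\int_{|\xi|>1/h}|\xi|^{-2\alpha}|\hat v|\dd\xi\le Ch^{2\alpha-d/2}\|v\|_2 .
\]

Choose orthonormal $v_1,\dots,v_N\in E$ which are orthogonal to $E_N$ in $L^2(D)$, and let $\Pi$ project onto their span. For $r=k$ we have $\Phi^2=\sum_j(k*v_j)^2$. Moreover, $\Phi(y)$ is the maximum of $|(k*v)(y)|$ over the unit vectors $v$ in this span. So \eqref{eq:bumps} yields
\[
 \sup\Phi\le CN^{-\gamma},\qquad\|\Phi\|_2\ge cN^{1/2}h^{2\alpha}\ge cN^{-\gamma}.
\]
Since $\Pi X_N=0$ and the $v_j$ are supported in $U$, we have $\|\Pi Z_k\|_2\le\|Z_k-X_N\|_{L^2(U)}$. Lemma~\ref{lem:PZ} gives \eqref{eq:event} with $\varepsilon_N=cN^{-\gamma}$.

b) Now $X_N=Z_{k_N}$, which is bounded in probability by consistency and Lemma~\ref{lem:exp}. Let $h=\ell_NN^{-1/d}$ and $r=r_N$, and let $\Pi$ be multiplication by $\one_U$. Lemma~\ref{lem:mercer}\,(i), the symmetry of the Mercer remainder and \eqref{eq:outside} give $\sup\Phi\le Ch^{d\gamma}$. Lemma~\ref{lem:mercer}\,(iv) gives $\|\Phi\|_2\ge ch^{d\gamma}$. So \eqref{eq:event} holds with $\varepsilon_N=ch^{d\gamma}$.

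c) Fix $x_0\in D$ and $v\in C_c^\infty(B_1)$ with $\|\nabla v\|_2=1$. For small $t$, put $v_t=t^{1-d/2}v((\cdot-x_0)/t)$ and $F_t=-\Delta v_t$, so that $\|F_t\|_{V'}=1$. The identity \eqref{eq:local}, with $x_0$ and $v_t$ in place of $0$ and $v_i$, shows that $\|\nabla(a(x_0)u_a-v_t)\|_2\to0$ as $t\to0$ for every positive continuous $a$. By Fatou's lemma, the supremum in c) is therefore at least
\begin{equation}\label{eq:point}
 \Bigl\|\frac1{T(Z_k(x_0))}-\frac1{T(Z_k(x_0)-R_N(x_0))}\Bigr\|_{L^n(\Omega)} .
\end{equation}

Choose a compact set $I\subset\R\setminus\{0\}$ with $\nu(I)>0$. Let $\Gamma=B_{ch}(x_0)\times I$, with $h$ as in b) and $c$ from Lemma~\ref{lem:mercer}\,(iv). Then $\mu(\Gamma)$ is comparable to $h^d$. A point of $J$ in $\Gamma$ changes $Z_k(x_0)$ and $R_N(x_0)$ by at most a constant. It changes $R_N(x_0)$ by at least $2\delta_N$, where $\delta_N=c'h^{2\alpha-d}$.

In the notation of \eqref{eq:split}, put $X'=Z_k^\Gamma(x_0)$ and $R'=Z_{r_N}^\Gamma(x_0)$. These agree with $Z_k(x_0)$ and $R_N(x_0)$ with probability tending to one. So there is $K''$ with $\prob(|X'|+|R'|\le K'')\ge\frac12$ for large $N$. Condition on $(X',R')$ in this event. If $|R'|\ge\delta_N$, consider the event $J(\Gamma)=0$, and otherwise the event $J(\Gamma)=1$. In either case the conditional probability is at least $ch^d$, and on the event considered we have $|R_N(x_0)|\ge\delta_N$ and $|Z_k(x_0)|+|R_N(x_0)|\le C$. Hence \eqref{eq:point} is at least $c\delta_Nh^{d/n}$, which is a constant multiple of $h^{d\gamma_n}$.
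\end{proof}

\begin{remark}
By Lemma~\ref{lem:exp}, part a) applies to every consistent sequence of kernels of rank at most $N$. For $T(z)=\e^{\rho z}$ and $1\le n<\beta/(\kappa\rho)$, the worst-case error over $\|(F,g)\|\le1$ is thus of exact order $N^{-\gamma}$ for the sparse expansion. For the Mercer expansion it is of exact order $(\log^dN/N)^{\gamma_{\max\{n,2\}}}$ if $\nu\ne0$, and $(\log^dN/N)^\gamma$ if $\nu=0$.
\end{remark}

\section{Outlook}\label{sec:outlook}

For exponential coefficients, the order of integrability guaranteed by Assumption~\ref{ass:noise} and the best rate of stable approximation from $N$-dimensional spaces are now known. Some finer questions remain. Our lower bounds concern the worst of $d+1$ sources or, in Theorem~\ref{thm:lower}\,c), the worst datum in the unit ball of $V'$. We have not shown that they hold for each individual nontrivial datum, and for smooth data the Mercer expansion may converge faster than in the worst case when $n>2$. We prove no rate at the endpoint $n=\beta/(\kappa\rho)$, and we do not claim that the range of $n$ in Theorem~\ref{thm:sparse} is sharp when $\rho'>0$.

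The spaces $E_N$ in Theorem~\ref{thm:lower} are fixed in advance. Methods which adapt the space to the positions of the large jumps are not subject to this lower bound. For pure jump noise, their rates should depend on the behavior of $\nu$ near the origin.

\appendix

\section{Proof of Lemma~\ref{lem:harmonic}}\label{app:harmonic}

As in \cite{BH,BL}, we alternate between Caccioppoli's and Poincar\'e's inequalities. Since $D$ is Lipschitz, there are $t_*\in(0,1]$, $\lambda\ge1$ and $C$ such that
\begin{equation}\label{eq:poincare}
 \|v\|_P\le C\delta\|\nabla v\|_{\lambda P}
\end{equation}
for every cube $P$ of side $\delta\le t_*$ and every $v\in H^1(D)$ with $\int_{D\cap P}v\dd x=0$. Indeed, flattening the boundary gives a set between $D\cap P$ and $D\cap\lambda P$ which is a uniformly bi-Lipschitz image of a convex set of diameter at most $C\delta$. Apply Poincar\'e's inequality on that set, and use that $\|v\|_P\le\|v-c\|_P$ for every constant $c$.

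Let $Q$ have side $t\le t_*$. Put $Q_i=(1+i/d)Q$ for $0\le i\le2d$, so that $Q_0=Q$ and $Q_{2d}=3Q$. Let $v$ be $Q$-harmonic and $0\le i<d$. Choose a Lipschitz function $\zeta$ which equals $1$ on $Q_{2i}$, vanishes outside $Q_{2i+1}$, and satisfies $|\nabla\zeta|\le C/t$. Then $\zeta^2v\in V_Q$, and testing with this function gives
\[
 \|\nabla v\|_{Q_{2i}}\le Ct^{-1}\|v\|_{Q_{2i+1}} .
\]
For an integer $M\ge4d\lambda$, divide $3Q$ into $(3M)^d$ cubes $P$ of side $t/M$. If $P$ meets $Q_{2i+1}$, then $\lambda P\subset Q_{2i+2}$. Suppose that $\int_{D\cap P}v\dd x=0$ for all $P$. As the cubes $\lambda P$ have bounded overlap, \eqref{eq:poincare} gives $\|v\|_{Q_{2i+1}}\le CtM^{-1}\|\nabla v\|_{Q_{2i+2}}$. Combining these inequalities for $i=0,\dots,d-1$, we obtain
\begin{equation}\label{eq:codim}
 \|\nabla v\|_Q\le CM^{-d}\|\nabla v\|_{3Q} .
\end{equation}

Let $\mathcal H\subset L^2(D\cap3Q;\R^d)$ be the space of restrictions of gradients of $Q$-harmonic functions. We have shown that \eqref{eq:codim} holds on a subspace of $\mathcal H$ of codimension at most $(3M)^d$. Consider the restriction map from any finite-dimensional subspace of $\mathcal H$ to $L^2(D\cap Q;\R^d)$. It is a contraction, and by the min-max principle its $j$-th singular value is at most $C/j$. So its Hilbert--Schmidt norm is bounded by a constant depending only on $D$.

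By the Gram--Schmidt process, choose an orthonormal basis $(\psi_j)$ of the closure of $\mathcal H$ consisting of elements of $\mathcal H$. Then $\sum_j\|\psi_j\|_Q^2\le C$, so
\[
 H_Q:=\one_{D\cap Q}\Bigl(\sum_j|\psi_j|^2\Bigr)^{1/2}
\]
satisfies $\|H_Q\|_2\le C$. Expand $\nabla v$ in this basis. By the Cauchy--Schwarz inequality, every partial sum is bounded on $D\cap Q$ by $H_Q\|\nabla v\|_{3Q}$. A subsequence of the partial sums converges almost everywhere, and the lemma follows.\qed

\section{Bounds for the Mercer Remainder of Mat\'ern Kernels}\label{app:mercer}

In this appendix we prove Lemma~\ref{lem:mercer}. The eigenfunctions are estimated one at a time in \cite{BCM,EGKKR}; for general kernels see also \cite{Takhanov}. We instead bound sums of their squares. This is Agmon's classical method for spectral functions \cite{Agmon}, and bounds of the same kind for Sobolev kernels are used in statistics, see e.g.\ \cite{Kalogridis}. We need constants which do not depend on the size of the cube.

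Equip $H^\alpha(\R^d)$ with the equivalent norm given by $\|v\|_k^2=(2\pi)^{-d}\int|\hat v|^2/\hat k\dd\xi$. Extend the eigenfunctions to $\R^d$ by $e_j=\lambda_j^{-1}k*(\one_\Lambda e_j)$. Then $(v,e_j)_k=\lambda_j^{-1}(v,e_j)$, where $(\cdot,\cdot)$ is the inner product of $L^2(\Lambda)$. So the functions $\sqrt{\lambda_j}\,e_j$ are orthonormal for $\|\cdot\|_k$, and Bessel's inequality reads
\begin{equation}\label{eq:bessel}
 \sum_j\lambda_j^{-1}(v,e_j)^2\le\|v\|_k^2 .
\end{equation}
Since $\lambda_j\le\sup\hat k=m^{-2\alpha}$, we may write $\lambda_j=(t_j/m)^{2\alpha}$ with $0<t_j\le1$.

\emph{The spectral function.} On a cube $Q$ of side $t\le1$, the rescaled Sobolev embedding gives
\[
 \sup_Q|v|+t^\eta[v]_{C^\eta(Q)}\le Ct^{-d/2}\bigl(\|v\|_{L^2(Q)}+t^\alpha\|v\|_k\bigr).
\]
If $v$ lies in the span of the $e_j$ with $t_j\ge t$, then $t^\alpha\|v\|_k\le C\|v\|_{L^2(\Lambda)}$. Two points of $\Lambda$ at distance at most $t$ lie in a common subcube of side $t$, and for more distant points we can use the supremum bound. Maximizing over such $v$ with $\|v\|_{L^2(\Lambda)}=1$, we obtain for $x,x'\in\Lambda$
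\begin{equation}\label{eq:spectral}
 \sum_{t_j\ge t}e_j(x)^2\le Ct^{-d},\qquad\sum_{t_j\ge t}|e_j(x)-e_j(x')|^2\le Ct^{-d-2\eta}|x-x'|^{2\eta}.
\end{equation}

\emph{The eigenvalues.} Integrating the first bound over $\Lambda$ with $t=t_N$ gives $N\le C\ell^dt_N^{-d}$, that is, $t_N\le Ch$. Conversely, $\Lambda$ contains $N$ disjoint open cubes of side $h/2$. Place a rescaled copy of a fixed bump function in each of them. All $v$ in the span of these copies satisfy $\|v\|_k\le Ch^{-\alpha}\|v\|_2$, by interpolation between integer orders. Some $v\ne0$ in the span is orthogonal to $e_1,\dots,e_{N-1}$, and \eqref{eq:bessel} gives $\|v\|_2^2\le\lambda_N\|v\|_k^2$. Hence
\[
 ch\le t_N\le Ch .
\]

\emph{Proof of (i) and (ii).} Group the indices $j>N$ into the blocks $2^{-i-1}t_N<t_j\le2^{-i}t_N$, $i\ge0$. By \eqref{eq:spectral} and the Cauchy--Schwarz inequality, the $i$-th block contributes at most
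\[
 C(2^{-i}h)^{2\alpha-d},\qquad C(2^{-i}h)^{4\alpha-d},\qquad C(2^{-i}h)^{2\alpha-d-\eta}|x-x'|^\eta
\]
to $|r(x,y)|$, to $\|r(x,\cdot)\|_{L^2(\Lambda)}^2=\sum_{j>N}\lambda_j^2e_j(x)^2$, and to $|r(x,y)-r(x',y)|$, respectively. All three exponents are positive, so we can sum over $i$.

\emph{Proof of (iii).} Choose a smooth $\chi$ with $\chi=1$ on $\Lambda$ and $\|\chi\|_k\le C\ell^{d/2}$. By \eqref{eq:bessel} and (i),
\[
 \Bigl|\int_\Lambda r(x,z)\dd z\Bigr|=\Bigl|\sum_{j>N}\lambda_je_j(x)(\chi,e_j)\Bigr|
 \le\lambda_N^{1/2}\|r(x,\cdot)\|_{L^2(\Lambda)}\|\chi\|_k\le C\ell^{d/2}h^{3\alpha-d/2}.
\]

\emph{Proof of (iv).} Fix $v_0\in C_c^\infty(\R^d)$ with $v_0(0)=1$, and put $v=v_0((\cdot-x)/(\varepsilon h))$ with $0<\varepsilon\le1$. By \eqref{eq:bessel} and Mercer's theorem, the series $\sum_j(v,e_j)e_j$ converges uniformly on $\Lambda$, necessarily to $v$. Splitting it at $N$ and using \eqref{eq:spectral}, we find
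\[
 1=v(x)\le Ct_N^{-d/2}\|v\|_2+r(x,x)^{1/2}\|v\|_k\le C\varepsilon^{d/2}+C(\varepsilon h)^{d/2-\alpha}\,r(x,x)^{1/2}.
\]
A small fixed $\varepsilon$ gives $r(x,x)\ge ch^{2\alpha-d}$. By (ii) and the symmetry of $r$, this bound extends to $r(x,y)$ for $|x-y|\le ch$, after decreasing $c$.\qed

\end{document}
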